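# Minimum Feedback Overhead of CDF-Based Scheduling: Throughput Loss, Feedback Rounds, and User Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine how much feedback cumulative distribution function (CDF)-based scheduling (CS) needs. Jin, Jung, and Leung proved that an average of $\ln(1/\epsilon)$ reporting users per slot suffices to preserve every channel access ratio (CAR) and a fraction $1-\epsilon$ of every user's throughput. We first find the optimal bound of this kind over all protocols with $r$ feedback rounds. It is exactly $\max_{\lambda\ge1}\{\varphi_r(\lambda)-\lambda\epsilon\}$, where $\varphi_r$ is the $r$-fold iterate of $1+\ln x$. This equals $\ln(1/\epsilon)$ for one round and $1+\ln\ln(1/\epsilon)+o(1)$ for two, and it is also the many-user limit in Nakagami-$m$ fading. In addition, we determine the minimum overhead for every CAR vector, every $\epsilon$, and every $r$ to within an absolute additive constant. Finally, for each $r\ne2$ we give a formula whose error vanishes, uniformly in $\epsilon$, as the largest CAR tends to zero.

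## I. Introduction

A base station (BS) gains multi-user diversity by serving users near the peaks of their fading processes [1]. Always serving the strongest user, however, starves the distant ones. CS [2], like the related rules in [3], [4], avoids this by ranking each signal-to-noise ratio (SNR) against its own distribution. Under arbitrary fading, it gives user $i$ any prescribed fraction $\alpha_i$ of the slots, called its CAR. The drawback is that every user must report in every slot.

Many schemes reduce this overhead. Gesbert and Alouini [5] let only users above a threshold report. Hassel *et al.* [6] lowered the threshold over several rounds and optimized the threshold sequence. Contention-based and one-bit feedback for CDF-type schedulers were studied in [7] and [8]. Samarasinghe *et al.* [9] proved that threshold policies maximize the sum rate in a one-round model where only reporting users are served.

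The closest result to ours is due to Jin, Jung, and Leung [10, Theorems 4, 5, and 7]. Their one-round scheme, CS-FR, preserves all CARs and loses at most a fraction $\epsilon$ of each user's throughput. Its average number of reporting users is

$$
N(\alpha,\epsilon)=\sum_i(1-\epsilon^{\alpha_i})\le\ln(1/\epsilon). \tag{1}
$$

Neither [6] nor [10] gives a lower bound for general protocols. Such a bound must account for the information carried by silence, since a user may stay silent precisely when its channel is good and then be served.

In this paper, we prove lower bounds for all interactive protocols and construct protocols that match them. Write $a=\max_i\alpha_i$.

- For every number of rounds, we find the exact optimal bound that is independent of the users and their weights (Theorem 1). Tailoring the protocol to Nakagami-$m$ fading does not improve it in large cells (Theorem 2).
- For one round and any weights, the minimum overhead is within a constant of $N$. As $a\to0$, user-dependent thresholds save an explicit amount $\Gamma\in[0,1/e]$, and no protocol saves more (Theorem 3).
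- For $r\ge2$ and any weights, the minimum is, within a constant, the $(r-1)$-fold logarithm of $\min\{\ln(1/\epsilon),1/a\}$ (Theorem 4). In particular, two rounds reproduce CS without loss using at most $2+\ln(1/a)$ reports on average, however many users there are.

The protocol in Theorem 1 is a weighted version of the scheme in [6], and our contribution there is its exact optimality. Theorem 4 also broadcasts a reported value to silence worse users, a standard device in distributed maximum finding [11].

Section II sets up the model. Section III gives the weight-independent limit, and Sections IV and V treat given weights. Section VI evaluates the limit numerically, and Section VII concludes. The longer proofs are in the appendices.

## II. System Model

We use the downlink model of [10]. The SNRs $\gamma_1,\dots,\gamma_n$ are independent across users and slots and have continuous CDFs $F_i$. The data rate function $R$ is nonnegative and nondecreasing, with $E[R(\gamma_i)]<\infty$. The CARs $\alpha_i>0$ sum to one. Put

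$$
X_i=-\frac1{\alpha_i}\ln F_i(\gamma_i).
$$

The $X_i$ are independent exponential variables with rates $\alpha_i$, and CS selects the smallest. Hence

$$
\Pr\{\text{CS selects }i,\ X_i\le y\}=\alpha_i(1-e^{-y}).
$$

**Definition 1.** In an *$r$-round protocol*, all parties share a random seed $\omega$ independent of the current channels. In each round, each user stays silent or sends an arbitrary message. Its action is a measurable function of its own $X_i$, the seed, and all messages of earlier rounds. The BS then selects a user $I$ from the seed and the messages. The *overhead* $\mu$ is the expected number of users who send during the slot.

The seed covers private randomness, time sharing, and past slots. As in [10], reports do not collide and only uplink reports are counted. In our protocols each user sends at most once, so all results also hold if messages are counted instead of users.

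The throughput of user $i$ is $S_i=E[R(\gamma_i)\mathbf 1\{I=i\}]$. Its value under CS is denoted by $S_i^{\rm CS}$.

**Definition 2.** For $\epsilon\in[0,1)$, a protocol is *$\epsilon$-admissible* if $\Pr\{I=i\}=\alpha_i$ and $S_i\ge(1-\epsilon)S_i^{\rm CS}$ for every user, all fading distributions, and every $R$. The infimum of the overhead over $\epsilon$-admissible $r$-round protocols is $\mu_r(\alpha,\epsilon)$.

The result of [10] is thus $\mu_1(\alpha,\epsilon)\le N(\alpha,\epsilon)$.

The rate $R(\gamma_i)$ is a nonnegative mixture of the indicators $\mathbf 1\{X_i\le y\}$, and each indicator is itself a possible rate. The throughput requirement is therefore equivalent to

$$
\Pr\{I=i,\ X_i\le y\}\ge(1-\epsilon)\alpha_i(1-e^{-y})\quad\text{for all }i\text{ and }y\ge0. \tag{2}
$$

Summing over $i$ gives

$$
\Pr\{X_I>y\}\le\epsilon+e^{-y}. \tag{3}
$$

**Lemma 1.** Suppose a rule satisfies (2) and in each slot either idles or selects a user who has reported $X_i$. Then it can be made $\epsilon$-admissible without extra feedback.

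*Proof.* By continuity, there is $z_i\le\infty$ with $\Pr\{I=i,X_i\le z_i\}=(1-\epsilon)\alpha_i$. Cancel the selection of $i$ whenever $X_i>z_i$. This preserves (2) and leaves the slot idle with probability $\epsilon$. Assign an idle slot to user $i$ with probability $\alpha_i$. ∎

Throughout, $L=\ln(1/\epsilon)$, $\varphi(x)=1+\ln x$, $\varphi_0(x)=x$, and $\varphi_{k+1}=\varphi\circ\varphi_k$. On $[1,\infty)$, the function $\varphi$ is increasing and 1-Lipschitz, with $1\le\varphi(x)\le x$. We repeatedly use

$$
t+Ve^{-t}\ge\varphi(V)\quad(V>0),\qquad\text{with equality at }t=\ln V. \tag{4}
$$

## III. Weight-Independent Limit of the Feedback Overhead

### A. Exact Tradeoff

For $0<\epsilon\le1$, define

$$
M_r(\epsilon)=\max_{\lambda\ge1}\{\varphi_r(\lambda)-\lambda\epsilon\}.
$$

This function is convex and satisfies $0\le M_r(\epsilon)\le M_1(\epsilon)=L$. It is therefore continuous.

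**Property 1.** $M_r(\epsilon)\le\varphi_{r-1}(\max\{1,L\})$. For $r\ge2$, the difference tends to zero as $\epsilon\to0$.

*Proof.* We have $\varphi(\lambda)\le L+\lambda\epsilon$ by (4), so the Lipschitz property gives the inequality. Taking $\lambda=1/(\epsilon L)$ gives $M_r(\epsilon)\ge\varphi_{r-1}(1+L-\ln L)-1/L$, which proves the limit. ∎

The next lemma limits what any protocol can learn, whether from messages or from silence.

**Lemma 2.** Call user $i$ *good* if $X_i$ lies in a fixed set of probability at most $q\le1/2$. If an $r$-round protocol has overhead $\mu$ and fails to select a good user with probability $f$, then

$$
(1+q)\mu+\frac{\lambda f}{1-q}\ge\varphi_r(\lambda)\qquad\text{for all }\lambda\ge1.
$$

*Proof.* See Appendix A. ∎

**Theorem 1.** For every $r\ge1$ and $\epsilon\in(0,1)$,

$$
\sup_{n,\alpha}\mu_r(\alpha,\epsilon)=\lim_{a\to0}\mu_r(\alpha,\epsilon)=M_r(\epsilon).
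$$

*Proof.* Write $V_k=\varphi_k(\lambda)$. The product $V_0\cdots V_{r-1}$ increases continuously from 1 to infinity with $\lambda$, so we may choose $\lambda\ge1$ such that

$$
V_0V_1\cdots V_{r-1}=1/\epsilon. \tag{5}
$$

Set $t_k=\ln V_{r-k}$ and $T_k=t_1+\dots+t_k$, so that $T_0=0$ and $T_r=L$.

In round $k$, users with $X_i\le T_k$ report $X_i$. The protocol stops after the first round containing a report and selects the smallest value. It finds the CS winner whenever $\min_iX_i\le L$, so (2) holds and Lemma 1 applies.

Round $k$ is reached with probability $e^{-T_{k-1}}$. By memorylessness, it then produces $\sum_i(1-e^{-\alpha_it_k})\le t_k$ reports on average. The equality case of (4) gives $t_k=V_{r-k+1}-e^{-t_k}V_{r-k}$. The total therefore telescopes:

$$
\mu\le\sum_{k=1}^re^{-T_{k-1}}t_k=V_r-\lambda\epsilon\le M_r(\epsilon).
$$

Conversely, let $a\le1/4$ and call user $i$ good if $X_i\le a^{-1/2}$. Lemma 2 with $q=\sqrt a$, together with (3), shows that every admissible protocol satisfies

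$$
(1+\sqrt a)\mu\ge\varphi_r(\lambda)-\lambda\,\frac{\epsilon+e^{-1/\sqrt a}}{1-\sqrt a}\qquad(\lambda\ge1). \tag{6}
$$

Let $a\to0$ and maximize over $\lambda$. ∎

**Remark 1.** The bound $\ln(1/\epsilon)$ in (1) is therefore exactly optimal for one round. Each further round takes another logarithm, and requires only a one-bit downlink signal to stop or continue.

### B. Specific Fading Channels

The limit persists when the protocol has to work only for given channels. Define the *rate profile* of user $i$ by $\ell_i(s)=R(F_i^{-1}(1-s))$. The largest throughput compatible with CAR $\alpha_i$ is $S_i^{\rm UB}=\int_0^{\alpha_i}\ell_i(s)\,ds$ [10, Lemma 2].

**Theorem 2.** Fix $r$ and $\epsilon\in(0,1)$. Suppose the profiles come from a fixed finite family whose members satisfy $\ell(s)\to\infty$ and $\ell(cs)/\ell(s)\to1$ as $s\to0$, for every $c>0$. Then the least $r$-round overhead that ensures $S_i\ge(1-\epsilon)S_i^{\rm CS}$ for all users tends to $M_r(\epsilon)$ as $a\to0$. This holds even if the protocol may depend on the profiles and violate the CARs. It also holds with $S_i^{\rm UB}$ in place of $S_i^{\rm CS}$.

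*Proof.* See Appendix B. ∎

Nakagami-$m$ fading with $R(\gamma)=\log_2(1+\gamma)$ has $\ell(s)\sim\log_2\ln(1/s)$ and satisfies the hypothesis.

## IV. One-Round Feedback for Given Weights

For given weights, the common threshold of CS-FR can be improved. Define

$$
W(u)=\sum_{i:\ \epsilon^{\alpha_i}>u}\alpha_i,\qquad
\Gamma(\alpha,\epsilon)=\int_0^1W(u)\ln\frac1{W(u)}\,du,
$$

where $0\ln(1/0)=0$. Clearly $0\le\Gamma\le1/e$.

**Theorem 3.** For every $\alpha$ and $\epsilon\in[0,1)$,

$$
N(\alpha,\epsilon)-28\le\mu_1(\alpha,\epsilon)\le N(\alpha,\epsilon). \tag{7}
$$

Moreover, as $a\to0$, uniformly in $\epsilon$,

$$
\mu_1(\alpha,\epsilon)=N(\alpha,\epsilon)-\Gamma(\alpha,\epsilon)+o(1). \tag{8}
$$

*Proof.* The case $\epsilon=0$ follows by letting $\epsilon\downarrow0$, because $\mu_1(\alpha,\epsilon)\le\mu_1(\alpha,0)\le n$, $N\to n$, and $\Gamma\to0$. Assume $\epsilon>0$. The upper bound in (7) is achieved by CS-FR, and Appendix D proves the lower bound.

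For (8), it suffices to consider sequences with $a\to0$ and $\epsilon\to\epsilon_0\in[0,1]$. If $\epsilon_0>0$, then $N\to\ln(1/\epsilon_0)$ and $\Gamma\le(1-\epsilon^a)/e\to0$, so (6) and $\mu_1\le N$ give the claim. If $\epsilon_0=0$, Appendices C and D prove the two inequalities. ∎

**Remark 2.** For equal weights $\Gamma=0$, so CS-FR is optimal up to $o(1)$ for all $\epsilon$. The largest saving, $1/e$, is approached when users of total CAR $1/e$ have $\alpha_iL\to0$ and the others have $\alpha_iL\to\infty$. The protocol in Appendix C gives light users stricter thresholds and compensates them with priority.

## V. Multi-Round Feedback for Given Weights

With a second round, the report of a single user can serve as the threshold for all others.

**Theorem 4.** Let $r\ge2$, $\epsilon\in[0,1)$, and $K=\max\{1,\min\{L,1/a\}\}$. For every $\alpha$,

$$
\varphi_{r-1}(K)-4\le\mu_r(\alpha,\epsilon)\le\varphi_{r-1}(eK)\le\varphi_{r-1}(K)+1. \tag{9}
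$$

For each $r\ge3$, as $a\to0$, uniformly in $\epsilon$,

$$
\mu_r(\alpha,\epsilon)=M_r\big(\max\{\epsilon,e^{-1/a}\}\big)+o(1). \tag{10}
$$

*Proof.* We first construct a lossless protocol. Fix a user $p$ with $\alpha_p=a$, called the pivot. Run $r-1$ threshold rounds as in Theorem 1, with increments

$$
t_k=\ln\varphi_{r-1-k}(e/a)\quad(k\le r-2),\qquad t_{r-1}=\ln(1/a).
$$

If round $r-1$ is reached, the pivot reports regardless of its value. If no value is at most $T_{r-1}$, the BS broadcasts $X_p$, and users with $X_i<X_p$ report in round $r$. The CS winner is always found.

By memorylessness, round $r$, when held, produces $\sum_{i\ne p}\alpha_i/(\alpha_i+a)\le1/a$ reports on average. The expected overhead from the start of round $r-1$ is thus at most

$$
1+t_{r-1}+e^{-t_{r-1}}/a=\varphi(e/a).
$$

Backward induction with (4) gives $\mu_r(\alpha,0)\le\varphi_{r-1}(e/a)$. Together with Theorem 1 and Property 1, this proves the upper bound $\varphi_{r-1}(eK)$. The last inequality in (9) follows from $\varphi(eK)=\varphi(K)+1$. Appendix E proves the lower bound and (10). ∎

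**Remark 3.** Common descending thresholds alone can be arbitrarily far from optimal. Let one user have CAR $1/2$ and let $n-1$ users share the rest equally. The pivot protocol is lossless in two rounds with overhead at most $2+\ln2$. A lossless common-threshold scheme with a fixed number of rounds has unbounded overhead as $n\to\infty$. Indeed, bounded overhead would force each $T_k$ in turn to stay bounded, whereas losslessness requires $T_r=\infty$.

## VI. Numerical Results

Table I lists $M_r(\epsilon)=V_r-\lambda\epsilon$, with $\lambda$ determined by (5). Most of the saving comes from the second round.

**Table I.** Optimal weight-independent overhead.

| $\epsilon$ | $r=1$ (bound of [10]) | $r=2$ | $r=3$ | $r=4$ |
|---|---|---|---|---|
| $0.02$ | 3.91 | 2.01 | 1.59 | 1.42 |
| $10^{-3}$ | 6.91 | 2.64 | 1.91 | 1.62 |
| $10^{-6}$ | 13.82 | 3.43 | 2.20 | 1.78 |

The constants in (7) and (9) are not optimized, and Lemma 2 is sharper for moderate parameters. For example, take 100 equally weighted users and $\epsilon=0.02$. Calling a user good when $X_i\le7$ gives $\mu_1\ge3.55$, while CS-FR uses $3.84$.

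## VII. Conclusions

We have found the exact weight-independent tradeoff among throughput loss, feedback rounds, and feedback overhead for CS. For every individual CAR vector, we have determined the minimum overhead within an absolute constant. For $r\ne2$, our formulas are asymptotically exact over the whole range of $\epsilon$ as the largest CAR vanishes. For $r=2$, the precise constant term when $a$ and $\epsilon$ vanish together remains open; (9) confines it to an interval of length five.

## Appendix A: Proof of Lemma 2

The inequality is linear in $\mu$ and $f$, so we may fix the seed. We follow the protocol through an observer who knows more than the BS. A user is *disclosed* when the observer learns its value. Every sender is disclosed, and so are some silent good users, according to the rule below. The observer's history determines all messages sent so far.

Let $\mathcal E_k$ be the event that no good user is disclosed in the first $k$ rounds. We maintain the following invariant: given a history in $\mathcal E_k$, the undisclosed users are independent, and each is good with probability $\pi_i\le q$. It holds for $k=0$.

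Fix a history in $\mathcal E_{k-1}$. Suppose an undisclosed user $i$ sends in round $k$ with probability $u_i$ if it is good, and $v_i$ otherwise. If $u_i<v_i$ and the user is good but silent, disclose it with probability $(v_i-u_i)/(1-u_i)$, using an independent coin.

A good user is now disclosed with probability $\max\{u_i,v_i\}$, and any other user with probability $v_i$. Remaining undisclosed therefore cannot raise the odds of being good. Independence persists because each disclosure depends only on that user's value and coin. This proves the invariant.

User $i$ sends with probability $\theta_i=\pi_iu_i+(1-\pi_i)v_i$. Since $\pi_i\le q\le1/2$, it is both good and disclosed with probability $\pi_i\max\{u_i,v_i\}\le\min\{\theta_i,q\}$. Using $-\ln(1-h)\le h+h^2$ for $0\le h\le1/2$, we obtain

$$
\Pr\{\mathcal E_k\mid\text{history}\}\ge\prod_i(1-\min\{\theta_i,q\})\ge e^{-(1+q)\sum_i\theta_i}. \tag{11}
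$$

Let $Z_k$ count the users who first send in round $k$. On $\mathcal E_{k-1}$, the undisclosed users are exactly those who have not yet sent. Thus $Z_k$ is conditionally a sum of independent Bernoulli variables with means $\theta_i$. With $V_j=\varphi_j(\lambda)$, inequalities (4) and (11) give

$$
(1+q)E[Z_k]+V_{r-k}\Pr\{\mathcal E_k\}\ge V_{r-k+1}\Pr\{\mathcal E_{k-1}\}.
$$

Summing over $k$ yields $(1+q)\mu+\lambda\Pr\{\mathcal E_r\}\ge V_r$. Given a history in $\mathcal E_r$, the selected user is good with probability at most $q$. Hence

$$
f\ge(1-q)\Pr\{\mathcal E_r\}, \tag{12}
$$

which proves the lemma. ∎

## Appendix B: Proof of Theorem 2

All limits below are uniform over users because the family is finite. Karamata's theorem [12, Section 1.5] states that $\int_0^x\ell(s)\,ds\sim x\ell(x)$ as $x\to0$ when $\ell$ is slowly varying at zero, as assumed here.

For fixed $T$, the event $X_i\le T$ implies $R(\gamma_i)\ge\ell_i(T\alpha_i)$. Therefore

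$$
\alpha_i(1-e^{-T})\ell_i(T\alpha_i)\le S_i^{\rm CS}\le S_i^{\rm UB}.
$$

Letting $a\to0$ and then $T\to\infty$ shows that $S_i^{\rm CS}\sim S_i^{\rm UB}\sim\alpha_i\ell_i(\alpha_i)$. Achievability for both benchmarks now follows from Theorem 1 and the continuity of $M_r$.

For the converse, put $Y_i=R(\gamma_i)/\ell_i(\alpha_i)$. Either throughput requirement gives $E[Y_I]\ge1-\epsilon-o(1)$. Also,

$$
\sum_iE[(Y_i-1)_+]=\sum_i\left(\frac{S_i^{\rm UB}}{\ell_i(\alpha_i)}-\alpha_i\right)=o(1).
$$

Fix $\zeta>0$ and call user $i$ good if $Y_i>\zeta$. Since $\ell_i(\alpha_i)\to\infty$, Markov's inequality shows that this has probability $o(1)$. Moreover,

$$
Y_I\le\zeta+\mathbf 1\{I\text{ is good}\}+\sum_i(Y_i-1)_+,
$$

so $f\le\epsilon+\zeta+o(1)$. Lemma 2 gives $\liminf\mu\ge\varphi_r(\lambda)-\lambda(\epsilon+\zeta)$. Let $\zeta\to0$ and maximize over $\lambda$. ∎

## Appendix C: Threshold Design for Theorem 3

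Let $a\to0$ and $\epsilon\to0$. Order the users so that $\alpha_1\le\dots\le\alpha_n$, and put $w_i=\alpha_1+\dots+\alpha_i$. Fix $w_*\in(0,1/e)$, and let $k$ be the first index with $w_k\ge w_*$. Define

$$
\eta=\frac{-\ln(1-\epsilon)}{w_k},\qquad y_k=\ln\frac1\eta,\qquad
y_i=y_{i-1}+\frac{\ln(1+\alpha_i)}{w_{i-1}}\quad(i>k).
$$

For small $\epsilon$, we have $0<y_k\le L+\ln w_k$.

User $i$ reports $X_i$ if $X_i\le L_i$. The BS selects the reporting user with the smallest *score*. Thresholds and scores are as follows.

- For $i\le k$, the threshold is $L_i=y_k+\eta$ and the score is $X_i-\eta$.
- For $i>k$, the threshold is $L_i=y_i+\alpha_i^{-1}\ln(1+\alpha_i)$ and the score is $\min\{X_i,y_i\}$.

Ties have probability zero.

### A. Throughput

Let $G(\sigma)$ be the probability that no reported score is at most $\sigma$. On $[-\eta,0]$, we have $G(\sigma)=e^{-w_k(\sigma+\eta)}\ge1-\epsilon$. On $[0,y_k]$, we have $G(\sigma)=(1-\epsilon)e^{-\sigma}$.

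For $i>k$, the function $G$ decays at rate $1-w_{i-1}$ on $[y_{i-1},y_i)$ and is divided by $1+\alpha_i$ at $y_i$. Induction gives

$$
G(\sigma)=(1-\epsilon)e^{-\sigma+w_{i-1}(\sigma-y_{i-1})}\ \text{ on }[y_{i-1},y_i),\qquad G(y_i)=(1-\epsilon)e^{-y_i}. \tag{13}
$$

Consider a user $i\le k$. Its selection density at $X_i=x\le L_i$ is $\alpha_iG(x-\eta)\ge(1-\epsilon)\alpha_ie^{-x}$. Its total selection probability is at least

$$
(1-\epsilon)\alpha_i(\eta+1-e^{-y_k})=(1-\epsilon)\alpha_i.
$$

Now consider $i>k$. For $x<y_i$, the density is $\alpha_iG(x)\ge(1-\epsilon)\alpha_ie^{-x}$. On $[y_i,L_i]$, it is

$$
(1-\epsilon)\alpha_ie^{-y_i}(1+\alpha_i)e^{-\alpha_i(x-y_i)}\ge(1-\epsilon)\alpha_ie^{-x},
$$

and its integral over that interval is $(1-\epsilon)\alpha_ie^{-y_i}$. The total is again at least $(1-\epsilon)\alpha_i$.

The density bounds prove (2) for $y\le L_i$, and the totals prove it for $y>L_i$. Lemma 1 makes the protocol admissible.

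### B. Feedback Overhead

By concavity,

$$
\mu=\sum_i(1-e^{-\alpha_iL_i})\le N+\sum_i\epsilon^{\alpha_i}\alpha_i(L_i-L)
=N+\int_0^1\sum_{i:\,\epsilon^{\alpha_i}>u}\alpha_i(L_i-L)\,du.
$$

Each inner sum runs over an initial segment $\{1,\dots,j\}$.

For $j\ge k$, we have $G(y_j)=\exp(-\sum_{i\le j}\alpha_iL_i-(1-w_j)y_j)$. Comparing with (13) gives

$$
\sum_{i\le j}\alpha_iL_i=w_jy_j-\ln(1-\epsilon).
$$

The inequalities $\ln(1+x)\le x\le\ln(1+x)+x^2/2$ give

$$
y_j\le y_k+\sum_{i=k+1}^j\frac{\alpha_i}{w_{i-1}}\le L+\ln w_j+\frac a{2w_*^2}.
$$

Thus the inner sum is at most $w_j\ln w_j+o(1)$, uniformly in $j\ge k$.

For $j<k$, the inner sum is at most $w_j\eta=o(1)$, while $w_j\ln(1/w_j)\le w_*\ln(1/w_*)$. Consequently

$$
\mu\le N-\Gamma+w_*\ln(1/w_*)+o(1).
$$

Letting $w_*\to0$ proves the upper bound in (8). ∎

## Appendix D: Lower Bounds in Theorem 3

Consider an admissible one-round protocol with $\epsilon>0$. Choose $J\ge0$ and $\kappa\in(0,1/2]$, and set

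$$
T=L+J,\qquad b_i=e^{-\alpha_iL},\qquad c_i=e^{-\alpha_iT}.
$$

Given the seed, let $s_i$ be the probability that user $i$ is silent. Let $d_i$ be the probability that it is silent and $X_i\le T$. Then

$$
s_i\le c_i+d_i,\qquad N-\mu=E\sum_i(s_i-b_i).
$$

Split the users with $s_i>c_i$ into two sets. The set $A$ contains those with $d_i\le\kappa s_i$, and $B$ contains the others. Put $\xi_i=\ln(s_i/c_i)$ for $i\in A$ and $\xi_i=0$ otherwise. Then $1\le e^{\xi_i}\le1/(1-\kappa)\le1+2\kappa$.

### A. Users Who Are Often Silent on Good Channels

**Lemma 3.** If $J=0$ and $\kappa=1/2$, then $E\sum_{i\in B}d_i\le26$. For any fixed $J$ and $\kappa$, this expectation tends to zero as $a\to0$, uniformly in $\epsilon$ and the protocol.

*Proof.* Let $g(x)=(1-x/T)_+$ and

$$
\delta=E\big[g(\min_jX_j)-g(X_I)\,\big|\,\omega\big]\ge0.
$$

Summing (2) over $i$ and averaging over $y\in[0,T]$ gives $E[\delta]\le\epsilon$. Hence $E[\delta e^T]\le e^J$.

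Fix the seed and a user $i\in B$ with $\alpha_i<1$. Write $\beta=\alpha_i$, $c=c_i$, $d=d_i$, and $z=d/\beta$. Note that $d>\kappa c$. The function

$$
D(x)=\Pr\{i\text{ is silent},\ X_i\le x\}
$$

is nondecreasing and $\beta$-Lipschitz, with $D(0)=0$ and $D(T)=d$. Choose $x_0$ with $D(x_0)=d/3$. On the interval $[x_0,x_0+z/3]$, we have $d/3\le D\le2d/3$. In particular, this interval lies in $[0,T]$.

Fix the other users' values, and suppose their minimum $Y$ lies in this interval. The BS makes the same selection for every $X_i$ at which $i$ is silent. If it selects another user, the expected loss in $g$ is at least $T^{-1}\int_0^YD(x)\,dx$. If it selects $i$, the expected loss is at least $T^{-1}\int_Y^T(d-D(x))\,dx$. By the Lipschitz property, both integrals are at least $(d/3)^2/(2\beta)=dz/18$.

Put $v=c+2d/3$ and $t=\beta^{-1}\ln(v/c)$. Then $e^{-\beta x_0}=\Pr\{X_i>x_0\}\ge v$, so

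$$
e^{-(1-\beta)x_0}\ge v^{1/\beta-1}=e^{t-T}/v.
$$

The variable $Y$ is exponential with rate $1-\beta$, and $d/v\ge3\kappa/4$. It follows that

$$
\delta e^T\ge\frac{\kappa z}{24}\left(1-e^{-(1-\beta)z/3}\right)\frac{e^t}T. \tag{14}
$$

Let $h=\ln(1+2\kappa/3)$. Using $\ln x\le x/e$ and $v\ge2\beta z/3$, we also have

$$
t\ge\frac h\beta,\qquad T=t+\frac1\beta\ln\frac1v\le t+\frac{3t^2}{2eh^2z}. \tag{15}
$$

Take $J=0$ and $\kappa=1/2$, and suppose $z\ge25$. Then $\beta\le1/25$, so $t>7$ and $T\le t+0.3t^2$. Hence $e^t/T>50$. Since $(1-\beta)z\ge24$, inequality (14) gives $\delta e^T\ge z$. In all cases, including the trivial case $\alpha_i=1$, we therefore have $d_i\le\alpha_i(25+\delta e^T)$. Summing and averaging proves the first claim.

Now fix $J$, $\kappa$, and $\zeta>0$. If $z\ge\zeta$, then (15) shows that $e^t/T\to\infty$ uniformly as $a\to0$. For small $a$, inequality (14) thus gives $z\le\zeta+\zeta\delta e^T$ for every $i\in B$. Hence $E\sum_Bd_i\le\zeta(1+e^J)$, which proves the second claim. ∎

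### B. The Remaining Users

We test each group of users separately, in the spirit of Border's feasibility inequalities for auctions [13]. Fix a set $C$ of users with total CAR $w$, and a level $y\ge0$. Call user $i$ *bad* if $X_i>T$ when $i\in C$, or if $X_i>y$ when $i\notin C$. By (2),

$$
\Pr\{I\text{ is bad}\}\le\epsilon+we^{-T}+(1-w)e^{-y}.
$$

Given the seed, consider the event that all users in $A\cap C$ are silent and all other users are bad. Its probability is

$$
\exp\Big(\sum_{i\in C}\xi_i-wT-(1-w)y\Big).
$$

On this event, the selection is determined by the values outside $A\cap C$. A silent user in $A\cap C$ is bad with conditional probability at least $1-\kappa$, so the same is true of the selected user. Averaging over the seed and applying Jensen's inequality gives

$$
E\sum_{i\in C}\xi_i\le wT+(1-w)y+\ln\frac{\epsilon+we^{-T}+(1-w)e^{-y}}{1-\kappa}. \tag{16}
$$

Taking $C$ to contain all users yields $E\sum_i\xi_i\le J+\ln4$.

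To prove (7), take $J=0$ and $\kappa=1/2$. Then $s_i-b_i\le\xi_i$ outside $B$, and $s_i-b_i\le d_i$ in $B$. Lemma 3 gives $N-\mu\le\ln4+26<28$.

To prove (8), take $y=L+\ln(w+\epsilon)\ge0$ in (16). This gives

$$
\begin{aligned}
E\sum_{i\in C}(\xi_i-\alpha_iJ)&\le-w\ln(w+\epsilon)+\ln\frac{1+\epsilon+w(w+\epsilon)e^{-J}}{1-\kappa}\\
&\le w\ln(1/w)+\epsilon+2e^{-J}+2\kappa.
\end{aligned}
\tag{17}
$$

Outside $B$, we have $s_i\le c_ie^{\xi_i}\le c_i+b_i\xi_i+2\kappa\xi_i$. For all users, $c_i\le b_i-b_i\alpha_iJ+\alpha_i^2J^2/2$. Therefore

$$
N-\mu\le E\sum_ib_i(\xi_i-\alpha_iJ)+2\kappa(J+\ln4)+\frac{aJ^2}2+E\sum_{i\in B}d_i.
$$

Apply (17) to $C=\{i:b_i>u\}$ and integrate over $u\in[0,1]$. The first term on the right is then at most $\Gamma+\epsilon+2e^{-J}+2\kappa$. Let $a,\epsilon\to0$, then $\kappa\to0$, and finally $J\to\infty$. By Lemma 3, $\limsup(N-\Gamma-\mu)\le0$. ∎

## Appendix E: Completion of the Proof of Theorem 4

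The lower bound is trivial for $K=1$. We may therefore assume $K=\min\{L,1/a\}>1$.

### A. Two Rounds

For $0\le y\le K\ln2$, call user $i$ good if $X_i\le y$. This has probability at most $q=\min\{1/2,y/K\}$. Run the observer of Appendix A, and denote its events by $\mathcal E_1(y)$ and $\mathcal E_2(y)$.

Given the seed, let $\theta_i$ be the first-round sending probabilities, and put $m=\sum_i\theta_i$. These do not depend on $y$. Direct integration gives

$$
\int_0^1\ln(1-\min\{\theta,v\})\,dv=-\theta\qquad(0\le\theta\le1).
$$

By Jensen's inequality, the function $\prod_i(1-\min\{\theta_i,v\})$ has mean at least $e^{-m}$ on $[0,1]$. It is nonincreasing in $v$, so the same holds on $[0,\ln2]$. Thus (11) yields

$$
\int_0^{K\ln2}\Pr\{\mathcal E_1(y)\}\,dy\ge K\ln2\cdot E[e^{-m}]. \tag{18}
$$

For the second round, we use

$$
1-\min\{\theta,1/2\}\ge\big(1-(1-e^{-1})\theta\big)^2\qquad(0\le\theta\le1).
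$$

This holds at $\theta=0$ and $\theta=1/2$, and hence throughout, because the right side is convex and decreasing. Given a history in $\mathcal E_1(y)$, the count $Z_2$ is a sum of independent Bernoulli variables. Hence (11) gives

$$
\Pr\{\mathcal E_2(y)\mid\text{history}\}\ge\big(E[e^{-Z_2}\mid\text{history}]\big)^2.
$$

Combining this with (3), (12), Jensen's inequality, and $y\le L$, we obtain

$$
2e^{-y}\ge\Pr\{X_I>y\}\ge\tfrac12\big(E[\mathbf 1_{\mathcal E_1(y)}e^{-Z_2}]\big)^2.
$$

Markov's inequality now gives $\Pr\{\mathcal E_1(y),\ Z_2\le y/4\}\le2e^{-y/4}$. Since $Z_2$ does not depend on $y$, (18) implies

$$
E[Z_2]\ge\frac14\int_0^{K\ln2}\Pr\{Z_2>y/4\}\,dy\ge\frac{K\ln2}4E[e^{-m}]-2.
$$

Adding $E[m]$ and applying (4) gives

$$
\mu\ge\varphi(K)-\ln\frac4{\ln2}-2>\varphi(K)-4.
$$

### B. Three or More Rounds

Put $\Phi=\varphi(K)$ and $T=K/(2\Phi)$. Call user $i$ good if $X_i\le T$. We may take $q=1/(2\Phi)$, and (3) gives $f\le2e^{-T}$. Lemma 2 with $\lambda=e^{T/2}$ yields

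$$
(1+q)\mu\ge\varphi_{r-1}(1+T/2)-4e^{-T/2}.
$$

There is nothing to prove if $\mu\ge\varphi_{r-1}(K)$. Otherwise $\mu\le\varphi(\Phi)$. Since $\varphi_{r-3}$ is 1-Lipschitz,

$$
\varphi_{r-1}(K)-\mu\le\left|\ln\frac{\Phi}{\varphi(1+T/2)}\right|+4e^{-T/2}+\frac{\varphi(\Phi)}{2\Phi}. \tag{19}
$$

The lower bound in (9) is trivial unless $\varphi_{r-1}(K)>4$. In that case $\Phi>e^3$, so $\sqrt K\le T/2\le K-1$. The right side of (19) is then at most $\ln2+4e^{-\sqrt K}+1/2<4$. This proves (9).

For (10), consider a sequence with $a\to0$ and $\epsilon\to\epsilon_0$. If $\epsilon_0>0$, use (6), the bound $\mu_r\le M_r$, and the continuity of $M_r$. If $\epsilon_0=0$, then $K\to\infty$. The right side of (19) tends to zero, and $\varphi_{r-1}(eK)-\varphi_{r-1}(K)\le1/\Phi\to0$. Property 1 now gives

$$
\mu_r=\varphi_{r-1}(K)+o(1)=M_r(e^{-K})+o(1),
$$

which is (10). ∎

## References

[1] R. Knopp and P. A. Humblet, "Information capacity and power control in single-cell multiuser communications," in *Proc. IEEE ICC*, 1995.

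[2] D. Park, H. Seo, H. Kwon, and B. G. Lee, "Wireless packet scheduling based on the cumulative distribution function of user transmission rates," *IEEE Trans. Commun.*, vol. 53, no. 11, 2005.

[3] X. Qin and R. Berry, "Opportunistic splitting algorithms for wireless networks with heterogeneous users," in *Proc. CISS*, 2004.

[4] T. Bonald, "A score-based opportunistic scheduler for fading radio channels," in *Proc. European Wireless*, 2004.

[5] D. Gesbert and M.-S. Alouini, "How much feedback is multi-user diversity really worth?" in *Proc. IEEE ICC*, 2004.

[6] V. Hassel, D. Gesbert, M.-S. Alouini, and G. E. Øien, "A threshold-based channel state feedback algorithm for modern cellular systems," *IEEE Trans. Wireless Commun.*, vol. 6, no. 7, 2007.

[7] S. Patil and G. de Veciana, "Reducing feedback for opportunistic scheduling in wireless systems," *IEEE Trans. Wireless Commun.*, 2007.

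[8] H. Jin and V. C. M. Leung, "One bit feedback for CDF-based scheduling with resource sharing constraints," *IEEE Trans. Wireless Commun.*, 2013.

[9] T. Samarasinghe, H. Inaltekin, and J. S. Evans, "Optimal selective feedback policies for opportunistic beamforming," arXiv:1107.4822, 2011.

[10] H. Jin, B. C. Jung, and V. C. M. Leung, "Fundamental limits of CDF-based scheduling: Throughput, fairness, and feedback overhead," *IEEE/ACM Trans. Netw.*, vol. 23, no. 3, 2015; arXiv:1502.03666.

[11] A. Mäcker, M. Malatyali, and F. Meyer auf der Heide, "Online top-k-position monitoring of distributed data streams," in *Proc. IEEE IPDPS*, 2015.

[12] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation*. Cambridge University Press, 1987.

[13] K. C. Border, "Implementation of reduced form auctions: A geometric approach," *Econometrica*, vol. 59, no. 4, 1991.
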